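\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Ver}{\mathsf{Ver}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\sh}[1]{\langle #1\rangle}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title[Cohomology of the categories $\Ver_{p^{n+1}}$]
{A short proof of finite generation of cohomology
for the categories $\Ver_{p^{n+1}}$}

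\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Benson and Etingof that
$\Ext^\bullet_{\Ver_{p^{n+1}}}(\one,\one)$ is a finitely generated
graded commutative algebra of Krull dimension $n$, over which every
$\Ext^\bullet_{\Ver_{p^{n+1}}}(\one,X)$ is a finitely generated module.
We obtain these groups from the cohomology of a truncated polynomial
algebra by inverting one class. The argument is a comparison of
weights, and treats all primes together. It also gives the isomorphism
$\Ext^\bullet_{\Ver_{p^{n+1}}}(\one,\one)\cong\cE_n(p)$ which Benson
and Etingof conjectured.
\end{abstract}

\maketitle

\section{Introduction}

The symmetric tensor categories $\Ver_{p^{n+1}}$ over an algebraically
closed field $\bk$ of characteristic $p$ were constructed by Benson and
Etingof~\cite{BE19} for $p=2$, and by Benson, Etingof and
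Ostrik~\cite{BEO} and Coulembier~\cite{C} in general. Our purpose is to
give a simpler proof of the following result
\cite[Theorem~1.4]{BE}, which is the finite generation conjecture of
Etingof and Ostrik~\cite{EO} for these categories.

\begin{theorem}[Benson--Etingof]\label{th:fg}
For every prime $p$ and every $n\ge0$, the algebra
$\Ext^\bullet_{\Ver_{p^{n+1}}}(\one,\one)$ is graded commutative and
finitely generated, and has Krull dimension $n$. For every object $X$,
the module $\Ext^\bullet_{\Ver_{p^{n+1}}}(\one,X)$ over it is finitely
generated.
\end{theorem}

The proof in~\cite{BE} begins by determining the symmetric powers and
the Koszul complex of the generating object $V$. It then uses the
description of the principal block as a category of $\Lambda V$-modules
to descend through $n$ derived categories. This is done separately for
$p=2$ and $p$ odd, and leads to a complex whose cohomology is not
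computed in general.

We go straight to the answer instead. Let
$\Gamma=\bk[e_0,\dots,e_n]/(e_0^p,\dots,e_n^p)$ act on $SL_2$-modules
through the divided powers of the raising operator, and let $z$ be the
degree two class in the cohomology of $\Gamma$ attached to $e_n$. For a
module $M$, let $h(M)$ be the weight zero part of
$\Ext^\bullet_\Gamma(\bk,M)[z^{-1}]$. The objects of $\Ver_{p^{n+1}}$
are the images $\pi M$, under a quotient functor $\pi$, of the modules
$M$ with weights less than $p^{n+1}$.

\begin{theorem}\label{th:main}
There are isomorphisms
$\Ext^\bullet_{\Ver_{p^{n+1}}}(\one,\pi M)\cong h(M)$, natural in $M$
and compatible with products. In particular, as graded algebras,
\[ \Ext^\bullet_{\Ver_{p^{n+1}}}(\one,\one)\cong\cE_n(p). \]
\end{theorem}

Here $\cE_n(p)$ is the algebra of monomials recalled in
Section~\ref{se:E}. Finite generation is evident for $h$, so
Theorem~\ref{th:fg} follows. To prove Theorem~\ref{th:main}, we check
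that $h$ is zero in negative degrees, that it is zero on the kernel of
$\pi$, and that it has the right values on injectives. Dimension
shifting does the rest. We use no induction on $n$, no tensor products
in $\Ver_{p^{n+1}}$, and none of the results of~\cite{BE}. The inputs
are the definition of $\Ver_{p^{n+1}}$, standard facts on $SL_2$, and
generalities on quotient categories. They are listed in
Section~\ref{se:Ver}.

The displayed isomorphism is the first assertion
of~\cite[Conjecture~1.3]{BE}. It was checked there for $n\le1$, for
$(p,n)=(2,2)$, and in a range of degrees in a few more cases. We know of
no earlier proof in general. The second assertion, on varying $n$, is
discussed in Remark~\ref{rk:incl}.

The description of $\Ver_{p^{n+1}}$ as a Serre quotient is due to
Newton~\cite[Theorem~2]{N}; we include a proof of the version we need.
Computing cohomology through weight spaces in the cohomology of the
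unipotent subgroup is a method of Cline, Parshall, Scott and van der
Kallen~\cite{CPSK}. It is suggested here by the observation
in~\cite[\S3]{BE} that $\cE_n(p)$ is a ring of $\mu_{p^n}$-invariants.
Other links with truncated polynomial algebras, in the guise of
elementary abelian $p$-groups, appear in Coulembier and Flake~\cite{CF},
and for $\Ver_8^+$ in Aguilar, Allred, Magland and Martin~\cite{AAMM}.

\section{The algebra $\cE_n(p)$}\label{se:E}

Following~\cite{BE}, consider the $\bZ[\frac1p]$-graded algebra
\[ \begin{array}{lll}
\bk[x_1,\dots,x_n], & |x_i|=1-2^{-i} & (p=2),\\[2pt]
\bk[x_1,\dots,x_n]\otimes\Lambda(\xi_1,\dots,\xi_n), &
|x_i|=2-2p^{-i},\ \ |\xi_i|=1-2p^{-i} & (p\text{ odd}).
\end{array} \]
The monomials of integer degree span a graded commutative subalgebra,
and this is $\cE_n(p)$. It contains the elements $y_i=x_i^{p^i}$, of
degree $2^i-1$ for $p=2$ and $2(p^i-1)$ for $p$ odd.

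\begin{lemma}\label{le:E}
The algebra $\cE_n(p)$ is a free module over $\bk[y_1,\dots,y_n]$, of
rank $2^{n(n-1)/2}$ if $p=2$ and $2^np^{n(n-1)/2}$ if $p$ is odd. It is
therefore finitely generated, of Krull dimension $n$.
\end{lemma}

\begin{proof}
A basis is given by the monomials of integer degree in which each $x_i$
has exponent less than $p^i$. When the other exponents have been chosen,
integrality determines that of $x_n$ uniquely modulo $p^n$. This gives
the rank.
\end{proof}

\section{The category $\Ver_{p^{n+1}}$}\label{se:Ver}

Fix $n\ge0$, and write $q=p^{n+1}$, $\Ver=\Ver_q$ and $G=SL_2$. Let $B$
be the upper triangular subgroup and $G_n$ the $n$th Frobenius kernel.
Modules are finite dimensional, and $M^{(n)}$ is the $n$th Frobenius
twist of $M$. We denote by $L_i$ and $T_i$ the simple and the
indecomposable tilting $G$-modules of highest weight $i$. Both are
self-dual.

Set $P=\bigoplus_{i=p^n-1}^{q-2}T_i$. By construction, $\Ver$ is the
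category of right $\End_G(P)$-modules, and its unit object is
$\one=\Hom_G(P,\bk)$; see \cite[\S\S1--2 and Proposition~3.5]{BEO}. We
need to know nothing more about it.

We use the following facts about $G$, valid for all $p$. Let
$0\le a<p^n$ and $b\ge0$.
\begin{enumerate}[(G1)]
\item (Steinberg; \cite[II.3.15--17]{J}.) We have
$L_{a+p^nb}\cong L_a\otimes L_b^{(n)}$, and the $L_a$ are simple and
pairwise non-isomorphic over $G_n$.
\item (Donkin; \cite[\S2]{D}, \cite[II.E.9]{J}.) Over $G_n$, the module
$Q_a=T_{2p^n-2-a}$ is the injective hull of $L_a$. Moreover
$T_{2p^n-2-a+p^nb}\cong Q_a\otimes T_b^{(n)}$.
\item (\cite[II.E.1--2]{J}.) For $b\le p-1$, the module $L_b=T_b$ is the
$b$th symmetric power of the natural module. The group $\Ext^1_G$
between two tilting modules is zero.
\item (\cite[II.4.7]{J}.) For every $G$-module $M$ we have
$\Ext^\bullet_G(\bk,M)\cong\Ext^\bullet_B(\bk,M)$.
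\end{enumerate}
We also use two general facts about a Serre subcategory $\cB$ of a
$\bk$-linear abelian category $\cA$ whose objects have finite length and
whose Hom spaces are finite dimensional.
\begin{enumerate}[(Q1)]
\item (Gabriel; \cite[Chapter~III]{G}.) If $\cB$ is the kernel of
$\Hom(P,-)$ with $P$ projective, this functor identifies $\cA/\cB$ with
the category of right $\End(P)$-modules. If $I$ is injective and has no
non-zero subobject in $\cB$, then $\Hom_\cA(-,I)=\Hom_{\cA/\cB}(-,I)$,
and $I$ stays injective in $\cA/\cB$.
\item (Miyachi; \cite[Theorem~3.2]{M}.) The category $D^b(\cA/\cB)$ is
the Verdier quotient of $D^b(\cA)$ by the complexes with cohomology
in~$\cB$.
\end{enumerate}

From now on, $\cA$ is the category of $G$-modules whose weights lie in
the open interval $(-q,q)$, and $\cB$ is its Serre subcategory generated
by the $L_m$ with $(p-1)p^n\le m<q$.

\begin{lemma}\label{le:quot}
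The module $P$ is projective and injective in $\cA$, and
$\pi=\Hom_G(P,-)$ induces an equivalence $\cA/\cB\simeq\Ver$ taking
$\bk$ to $\one$. The object $\pi P$ is an injective cogenerator of
$\Ver$, and $\Hom_G(\bk,P)=\Hom_\Ver(\one,\pi P)$.
\end{lemma}

\begin{proof}
By (G2) and (G3), the summands of $P$ are the modules
$I=Q_a\otimes L_b^{(n)}$ with $0\le a<p^n$ and $0\le b\le p-2$. By (G1),
the simple objects of $\cA$ are the $L=L_{a'}\otimes L_{b'}^{(n)}$ with
$0\le a'<p^n$ and $0\le b'\le p-1$. As $I$ is injective over $G_n$, the
Lyndon--Hochschild--Serre spectral sequence collapses to
\[ \Ext^j_G(L,I)\cong\Ext^j_{G/G_n}\bigl(L_{b'}^{(n)},\,
\Hom_{G_n}(L_{a'},Q_a)\otimes L_b^{(n)}\bigr). \]
The inner Hom is zero for $a'\ne a$. For $a'=a$ it is one dimensional,
hence trivial, and the right hand side is $\Ext^j_G(L_{b'},L_b)$. So by
(G3), $I$ is the injective hull of $L_{a+p^nb}$ in $\cA$.

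Thus $P$ is the injective hull of the sum of the simple objects outside
$\cB$. By self-duality it is also their projective cover. All the
statements now follow from (Q1).
\end{proof}

\section{The functor $h$}\label{se:h}

\subsection{The definition}
Let $e_i=E^{(p^i)}$ be the $p^i$th divided power of the raising
operator; it raises weights by $2p^i$. A $B$-module is the same thing as
a module over $\bk[e_0,e_1,\dots]/(e_0^p,e_1^p,\dots)$ which is graded
by weights. Put
\[ \Gamma=\Gamma'\otimes\Gamma'',\qquad
\Gamma'=\bk[e_0,\dots,e_{n-1}]/(e_0^p,\dots,e_{n-1}^p),\qquad
\Gamma''=\bk[e_n]/(e_n^p). \]
Modules over these algebras are understood to be graded, and Ext is
taken in the graded category. We write $M_w$ for a weight space of $M$,
and $M\sh{w}$ for $M$ with its weights raised by $w$.

The minimal resolution of $\bk$ over $\bk[e_i]/(e_i^p)$ has
differentials $e_i,e_i^{p-1},e_i,\dots$. With the K\"unneth formula, it
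gives the familiar cohomology algebra
\[ H=\bigoplus_{j,w}\Ext^j_\Gamma(\bk,\bk\sh{w})=
\begin{cases}
\bk[u_0,\dots,u_n],\quad v_i=u_i^2 & p=2,\\
\bk[v_0,\dots,v_n]\otimes\Lambda(u_0,\dots,u_n) & p\text{ odd},
\end{cases} \]
where $u_i$ has bidegree $(j,w)=(1,2p^i)$ and $v_i$ has bidegree
$(2,2p^{i+1})$. Let $z=v_n$, a central element of bidegree $(2,2q)$.

\begin{definition}
For a bounded complex $M$ of $\Gamma$-modules, set
\[ h^d(M)=\varinjlim_m\ \Ext^{d+2m}_\Gamma(\bk,M\sh{2mq}),\qquad
h(M)=\bigoplus_{d\in\bZ}h^d(M), \]
where the maps in the direct system are multiplication by $z$.
\end{definition}

Yoneda composition makes $h(\bk)$ a graded algebra and $h(M)$ a graded
right $h(\bk)$-module. Since direct limits are exact, $h$ takes
distinguished triangles to long exact sequences of $h(\bk)$-modules.

The values on one dimensional modules can be read off from $H$. Give an
element of bidegree $(j,w)$ the degree $|\cdot|=j-w/q$, so that
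\begin{equation}\label{eq:deg}
|u_i|=1-2p^{i-n-1}\ge0,\qquad |v_i|=2-2p^{i-n}\ge0,\qquad |z|=0.
\end{equation}
This degree, and the weight modulo $2q$, make sense in $S=H/(z-1)$.
Directly from the definition,
\begin{equation}\label{eq:char}
h(\bk\sh{\mu})=\mathrm{span}\{\text{monomials }s\in S
\text{ of weight}\equiv\mu \bmod 2q\},
\end{equation}
and such a monomial $s$ lies in $h^d(\bk\sh\mu)$ for $d=|s|+\mu/q$.

\begin{proposition}\label{pr:ring}
We have $h(\bk)\cong\cE_n(p)$ as graded algebras, and $h(M)$ is finitely
generated over $\bk[y_1,\dots,y_n]$ for every $\Gamma$-module $M$.
\end{proposition}

\begin{proof}
For $p$ odd, put $x_i=v_{n-i}$ and $\xi_i=u_{n+1-i}$ for $1\le i\le n$.
By~\eqref{eq:deg} these have the degrees of Section~\ref{se:E}. Their
weights are divisible by $p$, so the remaining generator $u_0$, of
weight two, does not occur in $h(\bk)$. As all weights are even, a
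monomial has weight divisible by $2q$ exactly when its degree is an
integer. Hence $h(\bk)=\cE_n(p)$.

For $p=2$, put $x_i=u_{n-i}$, which again has the required degree. The
remaining generator $u_n$ has degree zero and weight $q$, and $u_n^2=1$
in $S$. If a monomial $s$ in the $x_i$ has integer degree, exactly one
of $s$ and $su_n$ has weight divisible by $2q$; otherwise neither does.
So setting $u_n=1$ gives an isomorphism $h(\bk)\to\cE_n(2)$.

In both cases each $u_i$ and $v_i$ has a power in the subalgebra
$\bk[y_1,\dots,y_n]\subseteq h(\bk)\subseteq S$. So $S$ is a Noetherian
module over this subalgebra, and so are its submodules $h(\bk\sh\mu)$.
Any $M$ has a finite filtration with factors $\bk\sh\mu$, and the long
exact sequences show that $h(M)$ is Noetherian too.
\end{proof}

\subsection{Three vanishing properties}
We now apply $h$ to objects of $\cA$, restricted to $\Gamma$.

\begin{proposition}\label{pr:van}
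\begin{enumerate}[\rm(i)]
\item If $M\in\cA$ then $h^d(M)=0$ for $d<0$.
\item If $M\in\cB$ then $h(M)=0$.
\item We have $h^d(P)=0$ for $d>0$, and the natural map
$\Hom_G(\bk,P)\to h^0(P)$ is bijective.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The module $M$ is filtered by modules $\bk\sh\mu$ with $\mu>-q$.
By \eqref{eq:deg} and~\eqref{eq:char}, $h(\bk\sh\mu)$ lies in degrees
$d\ge\mu/q>-1$.

(ii) We may assume that $M$ is simple, so that
$M=L_a\otimes L_{p-1}^{(n)}$ with $a<p^n$. The operator $E^{(r)}$ is
zero on the first factor for $r\ge p^n$, and on the second for
$0<r<p^n$. So $M$ is the outer tensor product of the $\Gamma'$-module
$L_a$ and the $\Gamma''$-module $L_{p-1}^{(n)}$. The latter is free,
since $E$ acts on $L_{p-1}$ as a single Jordan block of size $p$. By the
K\"unneth formula, $z$ acts as zero on the cohomology of $M$, and the
direct limit vanishes.

(iii) The module $P$ is injective over $G_n$. The distribution algebra
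of $G_n$ is free over $\Gamma'$, so $P$ is injective over $\Gamma'$.
Writing $W=P^{\Gamma'}$ for the subspace killed by $e_0,\dots,e_{n-1}$,
we therefore have
$\Ext^\bullet_\Gamma(\bk,P\sh{2mq})=
\Ext^\bullet_{\Gamma''}(\bk,W\sh{2mq})$, compatibly with $z$. The
minimal resolution over $\Gamma''$ computes this from the part of the
complex
\[ \cdots\to W_{-2q}\xrightarrow{e_n}W_{2p^n-2q}
\xrightarrow{e_n^{p-1}}W_0\xrightarrow{e_n}W_{2p^n}
\xrightarrow{e_n^{p-1}}W_{2q}\to\cdots \]
which starts at $W_{-2mq}$. Multiplication by $z$ is induced by the
inclusion of this part into the next one. The weights of $W$ lie in
$(-q,q)$, and $2p^n-2q\le-q$, so every term other than $W_0$ and
$W_{2p^n}$ is zero. Hence the direct system is constant for $m\ge0$.
Thus $h^d(P)=\Ext^d_\Gamma(\bk,P)$, and this vanishes for $d\ge2$.

For $i>n$, the operator $e_i$ raises weights by at least $2q$. So
$\Gamma$-modules with weights in $(-q,q)$ are the same as $B$-modules
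with weights in $(-q,q)$. These are closed under extensions, so for
$d=0,1$ we obtain, using (G4),
\[ h^d(P)=\Ext^d_\Gamma(\bk,P)=\Ext^d_B(\bk,P)=\Ext^d_G(\bk,P). \]
Finally, $\Ext^1_G(\bk,P)=0$ by (G3).
\end{proof}

\section{Ext computations}\label{se:Ext}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Proposition~\ref{pr:van}(ii), $h$ vanishes on bounded complexes in
$\cA$ with cohomology in $\cB$. By Lemma~\ref{le:quot} and (Q2), it
therefore descends to a functor from $D^b(\Ver)$ to graded right
$h(\bk)$-modules, taking triangles to long exact sequences. We call this
functor $h$ as well, so that $h(\pi M)=h(M)$ and $h(\one)=h(\bk)$. For
$X\in\Ver$, define
\[ \theta^d_X\colon\Ext^d_\Ver(\one,X)=\Hom_{D^b(\Ver)}(\one,X[d])
\longrightarrow h^d(X),\qquad \beta\longmapsto h(\beta)(1). \]
These maps are natural in $X$ and commute with connecting homomorphisms.
They respect products because $h(\beta)$ is $h(\bk)$-linear: for
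$\alpha\in\Ext^\bullet_\Ver(\one,\one)$ we have
\[ \theta(\beta\alpha)=h(\beta)\bigl(\theta(\alpha)\bigr)
=h(\beta)(1)\cdot\theta(\alpha)=\theta(\beta)\,\theta(\alpha). \]

It remains to see that $\theta^d_X$ is bijective. For $d<0$ both sides
vanish, by Proposition~\ref{pr:van}(i). By Lemma~\ref{le:quot} there is
an exact sequence $0\to X\to I\to X'\to0$ with $I$ a sum of copies of
$\pi P$. The same lemma and Proposition~\ref{pr:van}(iii) show that
$\theta^0_I$ is bijective, and that $\Ext^d_\Ver(\one,I)=0=h^d(I)$ for
$d>0$.

Since $h^{-1}(X')=0$, the sequence $0\to h^0(X)\to h^0(I)\to h^0(X')$ is
exact, as is the corresponding sequence for $\Hom_\Ver(\one,-)$. As
$\theta^0_I$ is injective, so is $\theta^0_X$. This holds for every
object, in particular for $X'$, and a diagram chase then shows that
$\theta^0_X$ is surjective. For $d>0$, the map $\theta^d_X$ is induced
by $\theta^{d-1}_I$ and $\theta^{d-1}_{X'}$ on the cokernels of
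\[ \Ext^{d-1}_\Ver(\one,I)\to\Ext^{d-1}_\Ver(\one,X')
\qquad\text{and}\qquad h^{d-1}(I)\to h^{d-1}(X'). \]
So it is bijective by induction on $d$. The last assertion of the
theorem now follows from Proposition~\ref{pr:ring}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fg}]
The statement about the algebra follows from Theorem~\ref{th:main} and
Lemma~\ref{le:E}. Every object $X$ is isomorphic to $\pi M$ for some
$M\in\cA$. Then $\Ext^\bullet_\Ver(\one,X)\cong h(M)$, which is finitely
generated by Proposition~\ref{pr:ring}.
\end{proof}

\section{Some further consequences}

Nothing in this section is needed for the proofs above.
Lemma~\ref{le:E} recovers the degrees of the parameters found
in~\cite{BE}, and the rank $2^{n(n-1)/2}$ found there for $p=2$. It adds
that the Ext algebra is free over the parameters, and gives the rank for
$p$ odd. The combinatorial results on $\cE_n(p)$
in~\cite[Theorems~1.1 and~1.2]{BE}, namely the Gorenstein property and
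the formula for the Poincar\'e series, now apply to the Ext algebra.

\begin{example}
Take $p=3$, $n=2$ and $M=L_6=L_2^{(1)}$. This module is killed by $e_0$
and $e_2$, and is free of rank one over $\bk[e_1]/(e_1^3)$, with socle
in weight $6$. By the K\"unneth formula, $h(M)$ has a basis consisting
of the monomials in $u_0,u_2,v_0$ of weight congruent to $6$ modulo
$54$. These are $v_0^{1+9r}$ and $u_2v_0^{7+9r}$ for $r\ge0$, and they
lie in degrees $2+16r$ and $13+16r$. Hence
\[ \sum_{d\ge0}t^d\dim\Ext^d_{\Ver_{27}}(\one,\pi L_6)
=\frac{t^2+t^{13}}{1-t^{16}}. \]
This is the series found by computer, up to degree $100$,
in~\cite[\S8]{BE}.
\end{example}

\begin{remark}\label{rk:incl}
The Frobenius twist takes the pair $(\cA,\cB)$ for $n-1$ into the pair
for $n$, so it induces an exact functor $\Ver_{p^n}\to\Ver_{p^{n+1}}$.
On $\Gamma$-modules it multiplies weights by $p$ and inflates along
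$e_0\mapsto0$, $e_i\mapsto e_{i-1}$. Inflation sends $u_i$ to $u_{i+1}$
and $v_i$ to $v_{i+1}$, and so preserves $z$, $x_i$ and $\xi_i$. It
gives a natural map $h(M)\to h(M^{(1)})$ preserving $1$, which therefore
commutes with $\theta$. So the functor induces the inclusion
$\cE_{n-1}(p)\to\cE_n(p)$ on Ext algebras. According to
Newton~\cite[Theorems~1(5) and~2]{N}, the embedding
$\Ver_{p^n}\subset\Ver_{p^{n+1}}$ is the functor induced by the
Frobenius twist. Given that result, the second assertion
of~\cite[Conjecture~1.3]{BE} follows as well.
\end{remark}

\end{document}
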